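\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\A{\mathcal A}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\Pa{\mathcal P}
\def\Se{\mathcal S}
\def\U{\mathcal U}
\def\ef{\mathbb F}
\def\en{\mathbb N}
\def\E{\mathbb E}
\def\ep{\varepsilon}
\def\di{\,\mathrm{d}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\cabv}{cabv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Lim}{Lim}
\DeclareMathOperator*{\wlim}{w^*\text{-}lim}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}

\numberwithin{equation}{section}

\title{Bochner spaces which are $1$-complemented in their biduals}
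\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bochner space; vector measure; norm-one projection; bidual; separable complementation property; measurable selection}
\subjclass[2020]{46E40; 46G10; 46B20; 46B26; 46B22}

\begin{document}

\begin{abstract}
We determine for which Banach spaces $X$ the Bochner space $L^p(\mu,X)$, where $1\le p<\infty$ and $\mu$ is not purely atomic, is $1$-complemented in its bidual. This happens if and only if $X$ is $1$-complemented in its bidual and has the $1$-separable complementation property. In particular, the property always passes from a separable space $X$ to $L^1(\mu,X)$. We further show that if $X$ is the dual of a space not containing $\ell^1$, then a projection of any norm exists only when $X$ has the Radon-Nikod\'ym property. Hence copies of $c_0$ are not the only obstruction, even for dual spaces.
\end{abstract}

\maketitle

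\section{Introduction}

A Banach space is called \emph{constrained} if it is the range of a norm-one projection on its bidual. All dual spaces are constrained. The basic example of a constrained space which is not a dual is $L^1[0,1]$, where the projection comes from the Yosida-Hewitt decomposition of finitely additive measures. Such a projection often serves as a replacement for weak$^*$ compactness, so it is natural to ask when it exists for the space $L^1(\mu,X)$ of Bochner integrable functions. Clearly $X$ has to be constrained, and for a purely atomic measure nothing more is needed.

For an atomless $\mu$ the question is tied to the position of $L^1(\mu,X)$ in the space $\cabv(\mu,X)$ of $\mu$-continuous $X$-valued measures of bounded variation. By results of T.S.S.R.K.~Rao \cite{rao94} and G.~Emmanuele \cite{emm96}, $L^1(\mu,X)$ is complemented in its bidual if and only if it is complemented in $\cabv(\mu,X)$ and $X$ is complemented in $X^{**}$. This settles the case when $X$ has the Radon-Nikod\'ym property. L.~Drewnowski and G.~Emmanuele \cite{drew-emm} showed that $L^1(\mu,X)$ is not complemented in $\cabv(\mu,X)$ if $X$ contains $c_0$, and they conjectured the same for each $X$ failing the Radon-Nikod\'ym property.

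The conjecture was disproved by F.~Freniche and L.~Rodr\'{\i}guez-Piazza, who found a projection whenever $X$ is a Banach lattice not containing $c_0$ (see \cite{emm96}). Further positive results, for preduals of von Neumann algebras and for certain quotient spaces, are given in \cite{emm96,rao99}. Each of them depends on a special structure of $X$. As far as we know, no characterization was available, and it was not known whether $L^1(\mu,X)$ is constrained for each separable constrained $X$.

In this paper we solve the problem for norm-one projections. The missing condition turns out to be the \emph{$1$-separable complementation property} ($1$-SCP), which requires that each separable subspace be contained in a separable $1$-complemented one. Theorem~\ref{t:main} says that, for $1\le p<\infty$ and $\mu$ not purely atomic,
$$L^p(\mu,X)\mbox{ is constrained}\quad\Longleftrightarrow\quad X\mbox{ is constrained and has the $1$-SCP}.$$
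In particular, the answer is positive for all separable constrained spaces (Corollary~\ref{c:separable}). For a constrained $X$ the same condition decides whether $L^1(\mu,X)$ is $1$-complemented in $\cabv(\mu,X)$, and it follows that constrained spaces with the Radon-Nikod\'ym property have the $1$-SCP (Corollary~\ref{c:cabv}).

The main difficulty is that a projection of $X^{**}$ onto $X$ need not have any measurability property, so it cannot simply be applied to the values of a weak$^*$ density. A measurable selection theorem helps, but only for countably many densities at a time. We do not try to glue these selections together. Instead, we take a minimal projection on the bidual, prove that its minimality is separably determined, and use the selections to identify its range (Section~\ref{s:suff}). For the converse we use a minimal projection on $X$ (Section~\ref{s:nec}).

Minimal projections are borrowed from M.~Hamana's construction of injective envelopes \cite{hamana}. The systems of inequalities in Section~\ref{s:nec} are an analogue of the positive primitive formulas used in the study of pure-injective modules (see \cite{prest}). Separable reduction of a minimality property was combined with measurable selections, in the setting of representing measures, in \cite[Section 5.4]{kalenda-spurny}. Selections were applied to a related problem on coapproximation in Bochner spaces in \cite{rao17}.

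For projections of arbitrary norm we obtain a characterization only within one class of spaces. By Theorem~\ref{t:rosenthal}, the conjectured non-complementability does hold for duals of spaces not containing $\ell^1$. This provides dual spaces $X$ without a copy of $c_0$ such that $L^1(\mu,X)$ is not complemented in its bidual.

\section{Preliminaries}

Here we fix the notation and prepare the tools shared by the two halves of the proof.

\subsection{Constrained spaces and Bochner spaces}

Banach spaces are over the field $\ef=\mathbb R$ or $\ef=\mathbb C$, and $\ef_0$ stands for $\mathbb Q$ or $\mathbb Q+i\mathbb Q$, respectively. Subspaces are closed unless stated otherwise, and each space is viewed as a subspace of its bidual. A \emph{contraction} is a linear operator of norm at most one. An operator $T$ \emph{fixes} a set $Y$ if $Ty=y$ for $y\in Y$. An ultrafilter on a directed set (in particular on $\en$) is always assumed to contain all the tails.

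If $X$ is constrained, we choose a contractive projection $\pi$ of $X^{**}$ onto $X$. Given an ultrafilter $\U$ and a family $(x_i)$ in $X$ which is defined and bounded on a member of $\U$, we put
$$\Lim_{\U}x_i=\pi\big(\wlim_{\U}x_i\big).$$
This operation is linear, it assigns to a constant family its value, and it satisfies $\norm{\Lim_{\U}x_i}\le\lim_{\U}\norm{x_i}$.

Throughout, $(\Omega,\Sigma,\mu)$ is a probability space and $p\in[1,\infty)$. Our reference for Bochner spaces and vector measures is \cite{diesteluhl}. By $\lambda$ we denote the Haar probability on the Cantor group $\Delta=\{0,1\}^{\en}$. If $s$ is a finite sequence of zeros and ones, $\abs{s}$ is its length and $[s]\subset\Delta$ is the set of its infinite extensions.

\begin{fact}\label{f:basic} \
\begin{enumerate}[$(a)$]
\item A $1$-complemented subspace of a constrained space is constrained. Likewise, being complemented in the bidual passes to complemented subspaces.
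\item $X$ is isometric to a $1$-complemented subspace of $L^p(\mu,X)$. If $H$ is $1$-complemented in $X$, then $L^p(\mu,H)$ is $1$-complemented in $L^p(\mu,X)$.
\item If $\mu$ is not purely atomic, then $L^p(\lambda,X)$ is isometric to a $1$-complemented subspace of $L^p(\mu,X)$.
\end{enumerate}
\end{fact}

\begin{proof}
$(a)$: If $P$ projects $X$ onto $H$, $\iota:H\to X$ is the inclusion and $\pi$ projects $X^{**}$ onto $X$, then $P\pi\iota^{**}$ projects $H^{**}$ onto $H$.

$(b)$: Use the integral in the first case and the composition with the projection in the second one.

$(c)$: Take an atomless set $A$ of positive measure and a dyadic system $(A_s)$ of its subsets with $\mu(A_s)=2^{-\abs{s}}\mu(A)$. The projection is the restriction to $A$ followed by the conditional expectation given by this system.
\end{proof}

We will use Aumann's selection theorem in the following form (see \cite[Theorem III.22]{castaing}).

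\begin{fact}\label{f:aumann}
Let $(\Omega,\Sigma_0,\mu)$ be a probability space and let $M$ be a Polish space. Let $G\subset\Omega\times M$ belong to the product of $\Sigma_0$ and the Borel $\sigma$-algebra of $M$. If the section $\{\varphi\setsep(\omega,\varphi)\in G\}$ is nonempty for almost all $\omega$, then there is a $\Sigma_0$-measurable mapping $\omega\mapsto\varphi_\omega\in M$ such that $(\omega,\varphi_\omega)\in G$ for almost all $\omega$.
\end{fact}

\subsection{Minimal projections}

The next lemma is an abstract form of Hamana's argument \cite{hamana} (cf.\ \cite[Chapter 15]{paulsen}). As it will be applied in two different situations, we include the proof.

\begin{lemma}\label{l:minimal}
Let $V$ be a Banach space and let $\Se$ be a nonempty convex set of contractions on $V$ which is closed under composition. Assume that for each family $(T_i)$ in $\Se$ and each ultrafilter $\U$ on the index set there is $T\in\Se$ such that
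\begin{equation}\label{eq:lower}
\norm{Tv}\le\lim_{\U}\norm{T_iv},\quad v\in V.
\end{equation}
Then there is a projection $P\in\Se$ such that $PTP=P$ for each $T\in\Se$.
\end{lemma}

\begin{proof}
Write $T\preceq S$ if $\norm{Tv}\le\norm{Sv}$ for all $v\in V$. By \eqref{eq:lower} each chain in $\Se$ has a lower bound. So Zorn's lemma provides $P\in\Se$ which is minimal, in the sense that $T\preceq P$ implies $P\preceq T$ for $T\in\Se$.

Each minimal $S\in\Se$ is a projection. Indeed, the operators $S_n=\frac1n(S+\dots+S^n)$ belong to $\Se$ and satisfy $S_n\preceq S$ and $\norm{S_n(I-S)}\le\frac2n$. By \eqref{eq:lower} there is $T\in\Se$ with $T\preceq S$ and $T(I-S)=0$. Then $S\preceq T$, so $S(I-S)=0$.

Now let $T\in\Se$ and $S=PTP$. Then $S\preceq P$, hence $P\preceq S$ and $S$ is minimal. Thus $S(I-S)=0$, and therefore $P(I-S)=0$. This means that $P=PS=S$.
\end{proof}

\subsection{Local operators on the bidual}\label{ss:local}

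Let $L=L^p(\mu,X)$. For $A\in\Sigma$ let $e_A:L^{**}\to L^{**}$ be the second adjoint of the multiplication by $\chi_A$. These operators are weak$^*$ continuous, the assignment $A\mapsto e_A$ is finitely additive, $e_Ae_B=e_{A\cap B}$, and $e_A=0$ if $\mu(A)=0$. By a \emph{partition} we mean a finite partition of $\Omega$ into nonempty measurable sets. Partitions are directed by refinement. A partition $\Pa$ decomposes $L$, and hence $L^{**}$, into an $\ell^p$-sum, i.e.,
\begin{equation}\label{eq:psum}
\norm{z}^p=\sum_{A\in\Pa}\norm{e_Az}^p,\quad z\in L^{**}.
\end{equation}

Let $\A$ be a subalgebra of $\Sigma$. A subspace $Z\subset L^{**}$ is \emph{$\A$-invariant} if $e_A(Z)\subset Z$ for $A\in\A$. An operator from such a subspace into $L^{**}$ is \emph{$\A$-local} if it commutes with $e_A$ for each $A\in\A$. We say \emph{local} instead of $\Sigma$-local. If $T$ is a contraction on $L^{**}$ and $\Pa$ is a partition, then by \eqref{eq:psum} the operator
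$$T_{\Pa}=\sum_{A\in\Pa}e_ATe_A$$
is a contraction. It commutes with $e_B$ whenever $B$ is a union of members of $\Pa$.

\begin{lemma}\label{l:local}
If $L$ is constrained, then there is a local contractive projection of $L^{**}$ onto $L$.
\end{lemma}

\begin{proof}
Let $Q$ be a contractive projection of $L^{**}$ onto $L$.

Assume that $p>1$. Let $A\in\Sigma$, $z\in e_A(L^{**})$ and $g=e_{\Omega\setminus A}Qz$. For each $t>0$ we have
$$(1+t)^p\norm{g}^p=\norm{e_{\Omega\setminus A}Q(z+tg)}^p\le\norm{z}^p+t^p\norm{g}^p.$$
Since $(1+t)^p-t^p\to\infty$ as $t\to\infty$, we get $g=0$. So $e_{\Omega\setminus A}Qe_A=0$ for all $A$, which means that $Q$ is local.

Assume that $p=1$ and fix $z\in L^{**}$. If $\Pa'$ refines $\Pa$ and $B\in\Pa'$, let $\Pa(B)$ be the member of $\Pa$ containing $B$. Put
$$d(\Pa,\Pa')=\sum_{B\in\Pa'}\norm{e_{\Omega\setminus\Pa(B)}Qe_Bz}.$$
This quantity is at most $\norm{z}$ and, by the triangle inequality, it is nondecreasing in $\Pa'$. Let $d(\Pa)$ be its limit. If $\Pa''$ refines $\Pa'$ and $\Pa'$ refines $\Pa$, then
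$$\norm{Q_{\Pa}z-Q_{\Pa'}z}\le\sum_{B\in\Pa''}\norm{e_{\Pa(B)\setminus\Pa'(B)}Qe_Bz}=d(\Pa',\Pa'')-d(\Pa,\Pa'').$$
Hence $\norm{Q_{\Pa}z-Q_{\Pa'}z}\le d(\Pa')-d(\Pa)$. So the net $(d(\Pa))$ is nondecreasing and bounded, and the net $(Q_{\Pa}z)$ is norm Cauchy in $L$. Each $Q_{\Pa}$ fixes $L$, thus $z\mapsto\lim_{\Pa}Q_{\Pa}z$ is the required projection.
\end{proof}

\subsection{Vector measures given by elements of the bidual}\label{ss:measures}

Assume that $X$ is constrained. For $A\in\Sigma$ let $I_A:L\to X$ be the integral over $A$. Each $z\in L^{**}$ defines a finitely additive $X$-valued measure
$$m_z(A)=\pi(I_A^{**}z),\quad A\in\Sigma.$$
We set $\av_A(z)=m_z(A)/\mu(A)$ if $\mu(A)>0$ and $\av_A(z)=0$ otherwise. Since $I_A^{**}=I_A^{**}e_A$ and $\norm{I_A}\le\mu(A)^{1-1/p}$, we have
\begin{equation}\label{eq:average}
\av_A(z)=\av_A(e_Az)\quad\mbox{and}\quad\mu(A)\norm{\av_A(z)}^p\le\norm{e_Az}^p.
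\end{equation}
Therefore, for each partition $\Pa$ the formula
$$\E_{\Pa}z=\sum_{A\in\Pa}\chi_A\av_A(z)$$
defines a contraction of $L^{**}$ into $L$. On $L$ it is the conditional expectation.

\section{Construction of the projection}\label{s:suff}

The aim of this section is the sufficiency part of the main theorem. Let $X$ be constrained and let $L=L^p(\mu,X)$. The set of local contractions on $L^{**}$ which fix $L$ is convex and is closed under composition and under pointwise weak$^*$ limits. By Lemma~\ref{l:minimal} it contains a projection $P$ with $PTP=P$ for each $T$ from this set. The space $H=P(L^{**})$ is $\Sigma$-invariant and contains $L$. Moreover,
\begin{equation}\label{eq:rigid}
PTz=z\mbox{ for }z\in H\mbox{ whenever }T:H\to L^{**}\mbox{ is a local contraction fixing }L,
\end{equation}
because $TP$ belongs to the above set. We are going to show that $H=L$ if $X$ has the $1$-SCP.

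For a subalgebra $\A\subset\Sigma$ and a subspace $Y\subset X$ let $L(\A,Y)$ be the closed linear span of $\{\chi_Ay\setsep A\in\A,y\in Y\}$. This is the space of $Y$-valued elements of $L$ which are strongly measurable with respect to $\sigma(\A)$. A triple $\tau=(\A,Y,Z)$ will be called \emph{admissible} if
\begin{itemize}
\item $\A$ is a countable subalgebra of $\Sigma$ and $Y$ is a separable subspace of $X$;
\item $Z$ is a separable $\A$-invariant subspace of $H$ containing $L(\A,Y)$;
\item $\av_A(z)\in Y$ for $A\in\A$ and $z\in Z$.
\end{itemize}
We order the triples by inclusion in each coordinate. Any countable subsets of $\Sigma$, $X$ and $H$ are contained in an admissible triple, since we only have to close them under countably many continuous operations. In particular, admissible triples form a directed set. An increasing sequence $(\A_k,Y_k,Z_k)$ of admissible triples has the admissible supremum $(\bigcup_k\A_k,\overline{\bigcup_kY_k},\overline{\bigcup_kZ_k})$.

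For an admissible $\tau=(\A,Y,Z)$ we put
$$\Se_\tau=\{T:Z\to L^{**}\setsep T\mbox{ is an $\A$-local contraction fixing }L(\A,Y)\}.$$
If $\tau\le\tau'$, then the restriction to $Z$ maps $\Se_{\tau'}$ into $\Se_\tau$. We start by a separable version of \eqref{eq:rigid}.

\begin{lemma}\label{l:reduction}
For each $w\in H$ there is an admissible triple $\tau=(\A,Y,Z)$ with $w\in Z$ and with the following property: For each $T\in\Se_\tau$ there is an $\A$-local contraction $R:L^{**}\to L^{**}$ such that $RTz=z$ for $z\in Z$. In particular, all elements of $\Se_\tau$ are isometries.
\end{lemma}

\begin{proof}
Let $1\le n\le m$, let $\nu$ be a norm on $\ef^m$ and let $u_1,\dots,u_m$ be the canonical basis of $\ef^m$. For $\boldsymbol z=(z_1,\dots,z_n)\in(L^{**})^n$ put
$$q_\nu(\boldsymbol z)=\min\{\norm{U}\setsep U:(\ef^m,\nu)\to L^{**}\mbox{ linear},\ Uu_j=z_j\mbox{ for }j\le n\}.$$
By the weak$^*$ compactness of balls the minimum is attained and $q_\nu$ is weak$^*$ lower semicontinuous. It is clearly a norm-continuous seminorm. Further, $q_\nu(P\boldsymbol z)\le q_\nu(\boldsymbol z)$, where operators act on tuples coordinatewise.

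\smallskip

{\tt Step 1:} Given $\nu$, $\boldsymbol z\in H^n$ and $\ep>0$, there is an admissible $\tau=(\A,Y,Z)$ such that $\boldsymbol z\in Z^n$ and $q_\nu(T\boldsymbol z)\ge q_\nu(\boldsymbol z)-\ep$ for each $T\in\Se_\tau$. Any larger triple then has this property as well.

\smallskip

Suppose not. For each admissible $\tau$ with $\boldsymbol z\in Z^n$ choose $T_\tau\in\Se_\tau$ violating the inequality. Let $\U$ be an ultrafilter on the directed set of these triples and put $Tv=\wlim_{\U}T_\tau v$ for $v\in H$. Any given $v\in H$, $A\in\Sigma$ and $x\in X$ belong to all sufficiently large triples. So $T$ is a well-defined local contraction which fixes each function $\chi_Ax$, and hence $L$. By \eqref{eq:rigid} we get
$$q_\nu(\boldsymbol z)=q_\nu(PT\boldsymbol z)\le q_\nu(T\boldsymbol z)\le\lim_{\U}q_\nu(T_\tau\boldsymbol z)\le q_\nu(\boldsymbol z)-\ep,$$
a contradiction.

\smallskip

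{\tt Step 2:} There is an admissible $\tau=(\A,Y,Z)$ such that $w\in Z$ and
\begin{equation}\label{eq:q}
q_\nu(T\boldsymbol z)\ge q_\nu(\boldsymbol z)\mbox{ for all }T\in\Se_\tau,\ n\le m,\ \boldsymbol z\in Z^n\mbox{ and all norms $\nu$ on }\ef^m.
\end{equation}

\smallskip

For each $m$ fix a countable set of norms on $\ef^m$ which is dense among all norms with respect to the uniform convergence on the Euclidean sphere. We construct an increasing sequence of admissible triples $\tau_k=(\A_k,Y_k,Z_k)$ with $w\in Z_1$. Given $\tau_k$, choose $\tau_{k+1}\ge\tau_k$ which has the property from Step 1 for all the fixed norms, all rational $\ep>0$ and all tuples from a countable dense subset of $Z_k$. These are only countably many requirements. Let $\tau$ be the supremum of the sequence. Then the inequality in \eqref{eq:q} holds for a dense set of norms and a dense set of tuples. Both sides depend continuously on $\nu$ and on $\boldsymbol z$, so \eqref{eq:q} follows.

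\smallskip

{\tt Step 3:} The triple from Step 2 has the required property.

\smallskip

Let $T\in\Se_\tau$. The case $m=n=1$ of \eqref{eq:q} shows that $T$ is an isometry. Let $F\subset L^{**}$ be a finite-dimensional subspace. We claim that there is a contraction $R_F:F\to L^{**}$ which agrees with $T^{-1}$ on $F\cap T(Z)$. If this intersection is trivial, we take $R_F=0$. Otherwise choose a basis $Tz_1,\dots,Tz_n$ of the intersection and extend it to a basis of $F$. This basis identifies $F$ with some $(\ef^m,\nu)$. The inclusion of $F$ into $L^{**}$ shows that $q_\nu(T\boldsymbol z)\le1$. So $q_\nu(\boldsymbol z)\le1$ by \eqref{eq:q}, which is the claim.

Let $R^0$ be the pointwise weak$^*$ limit of $(R_F)$ along an ultrafilter on the directed set of finite-dimensional subspaces. It is a contraction on $L^{**}$ and $R^0Tz=z$ for $z\in Z$. If $\Pa\subset\A$ is a partition, then, as $T$ is $\A$-local,
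$$R^0_{\Pa}Tz=\sum_{A\in\Pa}e_AR^0Te_Az=z,\quad z\in Z.$$
We let $R$ be the pointwise weak$^*$ limit of $(R^0_{\Pa})$ along an ultrafilter on the directed set of partitions contained in $\A$.
\end{proof}

The next lemma assigns Bochner integrable functions to the elements of $Z$. It is the only place in this section where a separable complemented subspace is needed.

\begin{lemma}\label{l:density}
Let $\tau=(\A,Y,Z)$ be an admissible triple. Assume that there is a contractive projection $P_1$ of $X$ onto a separable subspace $X_1\supset Y$. Then there is $T\in\Se_\tau$ with $T(Z)\subset L(\A,X_1)$.
\end{lemma}

\begin{proof}
Let $\Sigma_0=\sigma(\A)$. Choose a refining sequence of partitions $\Pa_n\subset\A$ such that each $A\in\A$ is a union of members of some $\Pa_n$. For $z\in Z$ set
$$M^z_n=\sum_{A\in\Pa_n,\ \mu(A)>0}\frac{\norm{e_Az}^p}{\mu(A)}\chi_A\quad\mbox{and}\quad M^z=\limsup_n M^z_n.$$
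By \eqref{eq:psum} the sequence $(M^z_n)$ is a nonnegative martingale with mean $\norm{z}^p$. Hence it converges almost everywhere to a finite limit, and $\int M^z\di\mu\le\norm{z}^p$ by Fatou's lemma. By \eqref{eq:average} we have
\begin{equation}\label{eq:pointwise}
\norm{(\E_{\Pa_n}z)(\omega)}^p\le M^z_n(\omega),\quad\omega\in\Omega.
\end{equation}
Note also that $M^{e_Az}$ vanishes outside $A$ for each $A\in\A$.

Let $Y_0$ be a countable dense subset of $Y$. Let $D$ be a countable dense $\ef_0$-linear subspace of $Z$ which is invariant under $e_A$ and contains $\chi_Ay$ for all $A\in\A$ and $y\in Y_0$. The space $X_1^D$ is Polish. Let $G$ be the set of those $(\omega,\varphi)\in\Omega\times X_1^D$ for which
\begin{enumerate}[$(i)$]
\item $\varphi:D\to X_1$ is $\ef_0$-linear;
\item $\norm{\varphi(z)}^p\le M^z(\omega)$ for $z\in D$;
\item $\varphi(\chi_Ay)=\chi_A(\omega)y$ for $A\in\A$ and $y\in Y_0$.
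\end{enumerate}
These are countably many measurable conditions, so $G$ belongs to the product of $\Sigma_0$ and the Borel $\sigma$-algebra.

Almost every $\omega$ lies in no null set from $\A$ and is such that $(M^z_n(\omega))_n$ has a finite limit for each $z\in D$. For such $\omega$ and an ultrafilter $\U$ on $\en$ put
$$\varphi(z)=P_1\Big(\Lim_{\U}\,(\E_{\Pa_n}z)(\omega)\Big),\quad z\in D.$$
By \eqref{eq:pointwise} this mapping is well defined and satisfies $(i)$ and $(ii)$. It satisfies $(iii)$ as well, because $(\E_{\Pa_n}(\chi_Ay))(\omega)=\chi_A(\omega)y$ for large $n$ and $P_1$ fixes $Y$. So almost all sections of $G$ are nonempty.

Let $\omega\mapsto\varphi_\omega$ be a selection given by Fact~\ref{f:aumann} and set $(Tz)(\omega)=\varphi_\omega(z)$ for $z\in D$. By $(i)$ and $(ii)$, $T$ is an $\ef_0$-linear mapping of $D$ into $L(\A,X_1)$ with $\norm{Tz}\le\norm{z}$. It extends to a contraction on $Z$, which fixes $L(\A,Y)$ by $(iii)$. Finally, let $z\in D$ and $A\in\A$. By $(ii)$ the function $Te_Az$ vanishes almost everywhere outside $A$ and $Te_{\Omega\setminus A}z$ vanishes almost everywhere on $A$. Their sum is $Tz$, so $Te_Az=e_ATz$. Thus $T$ is $\A$-local.
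\end{proof}

If $X$ is separable, we could arrange that $X_1=Y=X$, and the two lemmata would give $w=Tw$ at once. In general $X_1$ is larger than $Y$, and we need the operator $R$ to get back close to $L(\A,Y)$.

\begin{prop}\label{p:suff}
If $X$ is constrained and has the $1$-SCP, then $L^p(\mu,X)$ is constrained.
\end{prop}

\begin{proof}
We prove that $H\subset L$. Fix $w\in H$ and $\ep>0$. Let $\tau=(\A,Y,Z)$ be given by Lemma~\ref{l:reduction}. By the $1$-SCP and Lemma~\ref{l:density} there is $T\in\Se_\tau$ with $T(Z)\subset L(\A,X)$. Let $R$ be the left inverse of $T$ from Lemma~\ref{l:reduction}. Since $T$ fixes $L(\A,Y)$, so does $R$. Choose a partition $\Pa\subset\A$ and a function $g=\sum_{A\in\Pa}\chi_Ax_A$ with $\norm{Tw-g}<\ep$.

For $A\in\Pa$ define an operator $j_A:X\to X$ by
$$j_A(x)=\av_A(R(\chi_Ax)),\quad x\in X.$$
By \eqref{eq:average} it is a contraction, and it fixes $Y$ if $\mu(A)>0$. Hence
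$$Jf=\sum_{A\in\Pa}\chi_A\cdot(j_A\circ f),\quad f\in L,$$
is a local contraction on $L$ which fixes $L(\A,Y)$. Thus $JT\in\Se_\tau$, and so $JT$ is an isometry. Using that $R$ is $\A$-local together with \eqref{eq:average} we obtain
$$Jg=\sum_{A\in\Pa}\chi_A\av_A(Re_Ag)=\sum_{A\in\Pa}\chi_A\av_A(Rg)=\E_{\Pa}Rg.$$
The function $\E_{\Pa}w$ belongs to $L(\A,Y)$ as $\tau$ is admissible, so it is fixed by $JT$. Since $w=RTw$, we conclude that
$$\begin{aligned}
\norm{w-\E_{\Pa}w}&=\norm{JT(w-\E_{\Pa}w)}=\norm{JTw-\E_{\Pa}RTw}\\
&\le\norm{J(Tw-g)}+\norm{\E_{\Pa}R(g-Tw)}<2\ep.
\end{aligned}$$
Hence $w\in L$. So $H=L$ and $P$ is a contractive projection of $L^{**}$ onto $L$.
\end{proof}

\section{Necessity of the separable complementation property}\label{s:nec}

We now turn to the converse. Let us say that a Banach space $X$ is \emph{rigid over} its subspace $Y$ if the identity is the only contraction on $X$ fixing $Y$. The next lemma reduces our task to rigid spaces.

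\begin{lemma}\label{l:hull}
Each subspace $Y$ of a constrained space $X$ is contained in a $1$-complemented subspace of $X$ which is rigid over $Y$.
\end{lemma}

\begin{proof}
The set of contractions on $X$ fixing $Y$ satisfies the assumptions of Lemma~\ref{l:minimal}, as we may take $Tx=\Lim_{\U}T_ix$ in \eqref{eq:lower}. Let $P$ be the resulting projection. If $T$ is a contraction on $P(X)$ fixing $Y$, then $TP=P(TP)P=P$, so $T$ is the identity.
\end{proof}

In the rest of this section we assume that $X$ is constrained and rigid over a separable subspace $Y$. Fix a countable dense set $Y_0\subset Y$ containing $0$. By a \emph{condition} we mean an inequality
\begin{equation}\label{eq:condition}
\Big\|\sum_{j=1}^k\alpha_j\varphi(x_j)-y\Big\|\le r
\end{equation}
for an unknown $X$-valued mapping $\varphi$, where $x_j\in X$, $\alpha_j\in\ef_0$, $y\in Y_0$ and $r\ge0$ is rational, which is true when $\varphi$ is the identity. A \emph{system} is a finite set $\Phi$ of conditions which contains a condition of the form $\norm{\varphi(x)}\le r$ for each $x$ from the set $V(\Phi)$ of all points $x_j$ occurring in $\Phi$. Systems are directed by inclusion and each condition belongs to some system. A \emph{solution} of $\Phi$ is a mapping $\varphi:V(\Phi)\to X$ satisfying all conditions from $\Phi$. For $a\in V(\Phi)$ we put
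$$C(\Phi,a)=\{\varphi(a)\setsep\varphi\mbox{ is a solution of }\Phi\}.$$
Clearly $a\in C(\Phi,a)$. The points of $V(\Phi)$ serve just as names of unknowns, and all the other data come from countable sets. Therefore the family $\C$ of all sets $C(\Phi,a)$ is countable. Nevertheless, it recognizes the distances in $X$.

\begin{lemma}\label{l:separation}
Let $a,b\in X$ and $\norm{a-b}>\ep>0$. Then there are $C_0,C_1\in\C$ such that $a\in C_0$, $b\in C_1$ and $\dist(C_0,C_1)>\ep$.
\end{lemma}

\begin{proof}
Assume the contrary and fix $\delta$ with $\ep<\delta<\norm{a-b}$. Then each system $\Phi$ with $a,b\in V(\Phi)$ has solutions $\varphi_\Phi$ and $\psi_\Phi$ such that $\norm{\varphi_\Phi(a)-\psi_\Phi(b)}<\delta$. Let $\U$ be an ultrafilter on the directed set of these systems. For each $x\in X$ the values $\varphi_\Phi(x)$ and $\psi_\Phi(x)$ are defined and bounded on a tail, so we may put
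$$\varphi(x)=\Lim_{\U}\varphi_\Phi(x)\quad\mbox{and}\quad\psi(x)=\Lim_{\U}\psi_\Phi(x).$$
The mapping $\varphi$ satisfies all conditions. Among them are
$$\norm{\varphi(\alpha x+x')-\alpha\varphi(x)-\varphi(x')}\le0,\quad\norm{\varphi(x)}\le r,\quad\norm{\varphi(y)-y}\le0,$$
where $x,x'\in X$, $\alpha\in\ef_0$, $r\ge\norm{x}$ is rational and $y\in Y_0$. So $\varphi$ is a contraction fixing $Y$, and hence it is the identity. The same applies to $\psi$. Thus $\norm{a-b}=\norm{\varphi(a)-\psi(b)}\le\delta$, a contradiction.
\end{proof}

\begin{prop}\label{p:nec}
Let $X$ be a constrained space which is rigid over a separable subspace. If $L^p(\lambda,X)$ is constrained, then $X$ is separable.
\end{prop}

\begin{proof}
Assume that $X$ is not separable. Then there are $\ep>0$ and an uncountable set $\Gamma\subset B_X$ whose distinct points have distance greater than $\ep$.

\smallskip

{\tt Step 1:} There are points $a_s\in B_X$ and sets $C_s\in\C$, indexed by nonempty finite sequences of zeros and ones, such that $a_t\in C_s$ whenever $t$ extends or equals $s$, and $\dist(C_{s0},C_{s1})>\ep$ for each (possibly empty) $s$.

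\smallskip

Let $\D$ be the countable family of finite intersections of members of $\C\cup\{B_X\}$. Remove from $\Gamma$ all the sets $D\in\D$ for which $D\cap\Gamma$ is countable, and denote the rest by $\Gamma'$. Then $\Gamma\setminus\Gamma'$ is countable, and each $D\in\D$ which meets $\Gamma'$ meets it in an uncountable set.

Put $D_\emptyset=B_X$. Given $D_s\in\D$ meeting $\Gamma'$, choose two distinct points $a_{s0},a_{s1}\in D_s\cap\Gamma'$. Lemma~\ref{l:separation} provides sets $C_{s0}\ni a_{s0}$ and $C_{s1}\ni a_{s1}$ from $\C$ at distance greater than $\ep$. The sets $D_{si}=D_s\cap C_{si}$, $i=0,1$, meet $\Gamma'$, so the construction may continue.

\smallskip

{\tt Step 2:} Limits in $L=L^p(\lambda,X)$ which preserve pointwise estimates.

\smallskip

By Lemma~\ref{l:local} there is a local contractive projection $Q$ of $L^{**}$ onto $L$. Fix an ultrafilter $\U$ on $\en$ and put $\Lambda(h_n)=Q(\wlim_{\U}h_n)$ for each bounded sequence $(h_n)$ in $L$. If $A\subset\Delta$ is measurable, then
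\begin{equation}\label{eq:estimate}
\norm{h_n(\cdot)}\le r\mbox{ on $A$ for large }n\quad\Longrightarrow\quad\norm{\Lambda(h_n)(\cdot)}\le r\mbox{ a.e.\ on }A.
\end{equation}
Indeed, for each measurable $B\subset A$ we have $\norm{e_B\Lambda(h_n)}^p=\norm{\Lambda(e_Bh_n)}^p\le r^p\lambda(B)$.

\smallskip

{\tt Step 3:} Let $g_n=\sum_{\abs{t}=n}\chi_{[t]}a_t$ and $f=\Lambda(g_n)$. For each nonempty $s$ we have $f(\omega)\in C_s$ for almost all $\omega\in[s]$.

\smallskip

Write $C_s=C(\Phi,a)$. For each $t$ extending $s$ choose a solution $\varphi_t$ of $\Phi$ with $\varphi_t(a)=a_t$. For $x\in V(\Phi)$ and $n>\abs{s}$ put
$$h^x_n=\sum_{\abs{t}=n,\ [t]\subset[s]}\chi_{[t]}\varphi_t(x).$$
These functions are uniformly bounded, since $\Phi$ contains a bound for $\norm{\varphi(x)}$. Let $h^x=\Lambda(h^x_n)$. Given a condition \eqref{eq:condition} from $\Phi$, we apply \eqref{eq:estimate} on $[s]$ to the sequence $\sum_j\alpha_jh^{x_j}_n-\chi_{[s]}y$. It follows that $x\mapsto h^x(\omega)$ is a solution of $\Phi$ for almost all $\omega\in[s]$. For these $\omega$ we have $h^a(\omega)\in C_s$. Finally, $h^a_n=e_{[s]}g_n$, so $h^a=e_{[s]}f$.

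\smallskip

By Steps 1 and 3 there is a null set outside of which $\norm{f(\omega)-f(\omega')}>\ep$ whenever $\omega\ne\omega'$. Since $\lambda$ is atomless, $f$ is not essentially separably valued. This is impossible for an element of $L$.
\end{proof}

\section{The characterization and its consequences}

We first put the previous two sections together. Then we pass to spaces of vector measures and to projections of arbitrary norm.

\subsection{Norm-one projections}

The following theorem is the main result of the paper.

\begin{thm}\label{t:main}
Let $X$ be a real or complex Banach space. The following assertions are equivalent.
\begin{enumerate}[$(1)$]
\item $X$ is constrained and has the $1$-separable complementation property.
\item $L^p(\mu,X)$ is constrained for each probability $\mu$ and each $p\in[1,\infty)$.
\item $L^p(\mu,X)$ is constrained for some probability $\mu$ which is not purely atomic and some $p\in[1,\infty)$.
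\end{enumerate}
\end{thm}

\begin{proof}
Implication $(1)\implies(2)$ is Proposition~\ref{p:suff}, and $(2)\implies(3)$ is trivial.

$(3)\implies(1)$: By Fact~\ref{f:basic} the spaces $X$ and $L^p(\lambda,X)$ are constrained. Let $Y\subset X$ be a separable subspace. By Lemma~\ref{l:hull} there is a $1$-complemented subspace $X_1\supset Y$ which is rigid over $Y$. By Fact~\ref{f:basic} again, $X_1$ and $L^p(\lambda,X_1)$ are constrained. So $X_1$ is separable by Proposition~\ref{p:nec}.
\end{proof}

Separable spaces have the $1$-SCP trivially, and weakly compactly generated spaces have it by \cite{amir-lind}. So we get the following.

\begin{cor}\label{c:separable}
Let $X$ be separable or, more generally, weakly compactly generated. Then $L^p(\mu,X)$ is constrained if and only if $X$ is constrained.
\end{cor}

\subsection{Spaces of vector measures}

Recall that $\cabv(\mu,X)$ consists of countably additive measures $m:\Sigma\to X$ of bounded variation which vanish on $\mu$-null sets. It carries the variation norm and contains $L^1(\mu,X)$ isometrically. The following lemma is essentially contained in \cite{rao94,emm96}. We give the argument in order to keep track of the norms.

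\begin{lemma}\label{l:cabv}
Let $X$ be constrained, $L=L^1(\mu,X)$ and $c\ge1$. There is a projection of norm at most $c$ from $L^{**}$ onto $L$ if and only if there is one from $\cabv(\mu,X)$ onto $L$.
\end{lemma}

\begin{proof}
It is enough to find contractions fixing $L$ in both directions between $L^{**}$ and $\cabv(\mu,X)$. To $m\in\cabv(\mu,X)$ we assign the weak$^*$ limit of the functions $\sum_{A\in\Pa}\chi_Am(A)/\mu(A)$ (with null sets omitted) along an ultrafilter on the set of partitions.

Conversely, let $z\in L^{**}$. The measure $m_z$ from Section~\ref{ss:measures} vanishes on null sets and, by \eqref{eq:psum} and \eqref{eq:average}, its variation is at most $\norm{z}$. We assign to $z$ the countably additive part of $m_z$ in the Yosida-Hewitt decomposition. By \cite[Theorem I.5.8]{diesteluhl} this part depends linearly on $m_z$ and its variation is dominated by that of $m_z$.
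\end{proof}

\begin{cor}\label{c:cabv}
Let $X$ be constrained.
\begin{enumerate}[$(a)$]
\item If $\mu$ is not purely atomic, then $L^1(\mu,X)$ is $1$-complemented in $\cabv(\mu,X)$ if and only if $X$ has the $1$-SCP.
\item If $X$ has the Radon-Nikod\'ym property, then it has the $1$-SCP.
\end{enumerate}
\end{cor}

\begin{proof}
Assertion $(a)$ follows from Theorem~\ref{t:main} and Lemma~\ref{l:cabv}. Under the assumption of $(b)$ we have $L^1(\lambda,X)=\cabv(\lambda,X)$, so $(a)$ applies.
\end{proof}

\subsection{Projections of arbitrary norm}

For duals of spaces not containing $\ell^1$ the norm of the projection plays no role. We will use the following known facts on a real Banach space $E$.
\begin{itemize}
\item If $E^*$ fails the Radon-Nikod\'ym property, then $E$ has a separable subspace with nonseparable dual \cite[Section VII.2]{diesteluhl}.
\item Each separable subspace of $E$ is contained in a separable subspace $F$ such that $F^*$ is isometric to a $1$-complemented subspace of $E^*$ \cite{sims-yost}.
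\item If $E$ does not contain $\ell^1$ and $1<q<\infty$, then $L^q(\lambda,E)$ does not contain $\ell^1$ \cite{pisier}.
\item If $E$ is separable and does not contain $\ell^1$, then each element of $E^{**}$ is the weak$^*$ limit of a bounded sequence from $E$ \cite{odell-ros}.
\end{itemize}

\begin{thm}\label{t:rosenthal}
Let $E$ be a real Banach space containing no isomorphic copy of $\ell^1$. Assume that $\mu$ is not purely atomic and $p\in[1,\infty)$. The following assertions are equivalent.
\begin{enumerate}[$(1)$]
\item $E^*$ has the Radon-Nikod\'ym property.
\item $L^p(\mu,E^*)$ is constrained.
\item $L^p(\mu,E^*)$ is complemented in its bidual.
\end{enumerate}
\end{thm}

\begin{proof}
Implication $(1)\implies(2)$ follows from Corollary~\ref{c:cabv}$(b)$ and Theorem~\ref{t:main}, and $(2)\implies(3)$ is trivial.

$(3)\implies(1)$: Assume that $(3)$ holds and $(1)$ fails. By the first two facts above and Fact~\ref{f:basic} we may suppose that $E$ is separable, $E^*$ is not separable and $\mu=\lambda$. Let $Q$ be a bounded projection of $L^{**}$ onto $L=L^p(\lambda,E^*)$.

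\smallskip

{\tt Step 1:} There are $\ep>0$ and a weak$^*$ continuous $g:\Delta\to B_{E^*}$ such that $\norm{g(\omega)-g(\omega')}>\ep$ for $\omega\ne\omega'$.

\smallskip

This is standard. Take an uncountable set $\Gamma\subset B_{E^*}$ with mutual distances greater than some $\ep>0$. The ball is weak$^*$ compact and metrizable, so after removing countably many points $\Gamma$ has no weak$^*$ isolated point. Any two points of $\Gamma$ have weak$^*$ closed neighborhoods in $B_{E^*}$, arbitrarily small in the weak$^*$ metric, whose norm distance exceeds $\ep$. A Cantor scheme of such neighborhoods defines $g$.

\smallskip

{\tt Step 2:} Let $q$ be the exponent conjugate to $p+1$ and let $W=L^q(\lambda,E)$. For a bounded weak$^*$ continuous $h:\Delta\to E^*$ define $\widehat h\in W^*$ by $\widehat h(u)=\int h(\omega)(u(\omega))\di\lambda(\omega)$. There is a bounded operator $S:W^*\to L$ such that $S\widehat h=h$ whenever $h$ is locally constant.

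\smallskip

For $v\in W^*$ and $n\in\en$ let $S_nv$ be the $E^*$-valued function whose value on $[s]$, where $\abs{s}=n$, is the functional $x\mapsto2^nv(\chi_{[s]}x)$. Its norm in $L^{p+1}(\lambda,E^*)$ equals the norm of the restriction of $v$ to the functions which are constant on each of these sets. Hence its norm in $L$ is at most $\norm{v}$. If $h$ is locally constant, then $S_n\widehat h=h$ for large $n$. So we may put $Sv=Q(\wlim_{\U}S_nv)$, where $\U$ is an ultrafilter on $\en$.

\smallskip

{\tt Step 3:} Let $g_t(\omega)=g(\omega+t)$. There is $t\in\Delta$ such that $g_t=S\widehat{g_t}$ almost everywhere.

\smallskip

Fix a clopen set $A\subset\Delta$ and $x\in E$, and define $\xi\in W^{**}$ by
$$\xi(v)=v(\chi_Ax)-\int_A(Sv)(\omega)(x)\di\lambda(\omega),\quad v\in W^*.$$
Given a clopen set $B\subset\Delta$, define $h_B:\Delta\to E^*$ by the weak$^*$ integral $h_B(\omega)=\int_Bg(\omega+t)\di\lambda(t)$. Since $B$ is invariant under translations by an open subgroup of $\Delta$, the function $h_B$ is locally constant. Thus $\xi(\widehat{h_B})=0$ by Step 2.

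For each $u\in W$ the function $t\mapsto\widehat{g_t}(u)$ is continuous and its integral over $B$ equals $\widehat{h_B}(u)$. Indeed, for simple $u$ this follows from the dominated convergence theorem and Fubini's theorem, and simple functions are dense in $W$. The space $W$ is separable and does not contain $\ell^1$, so $\xi$ is the weak$^*$ limit of a bounded sequence from $W$. Hence $t\mapsto\xi(\widehat{g_t})$ is a bounded Borel function and
$$\int_B\xi(\widehat{g_t})\di\lambda(t)=\xi(\widehat{h_B})=0.$$
As $B$ was an arbitrary clopen set, $\xi(\widehat{g_t})=0$ for almost all $t$. So there is $t$ for which this equality holds simultaneously for all clopen $A$ and all $x$ from a countable dense subset of $E$. This $t$ has the required property.

\smallskip

By Step 3 the function $g_t$ is essentially separably valued, which contradicts Step~1.
\end{proof}

\begin{cor}\label{c:JT}
There is a dual space $X$ containing no copy of $c_0$ such that $L^1(\lambda,X)$ is complemented neither in its bidual nor in $\cabv(\lambda,X)$.
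\end{cor}

\begin{proof}
The James tree space $JT$ is separable, does not contain $\ell^1$ and has nonseparable dual \cite{james}. So $X=JT^*$ fails the Radon-Nikod\'ym property (see \cite[Section VII.2]{diesteluhl}), and it does not contain $c_0$ by the Bessaga-Pe\l czy\'nski theorem \cite{bes-pel}. Now use Theorem~\ref{t:rosenthal} and Lemma~\ref{l:cabv}.
\end{proof}

\begin{remark}
By Theorem~\ref{t:main}, $L^p(\mu,X)$ is complemented in its bidual whenever $X$ is isomorphic to a complemented subspace of a constrained space with the $1$-SCP. We do not know whether the same conclusion holds for each separable $X$ which is complemented in $X^{**}$. The proof in Section~\ref{s:suff} does not cover this case, because it relies on the fact that contractions are closed under composition.
\end{remark}

\section{Overview of the results}

We close with a summary, in which $1\le p<\infty$ and $\mu$ is a probability which is not purely atomic.

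\begin{itemize}
\item The space $L^p(\mu,X)$ is $1$-complemented in its bidual exactly when $X$ is $1$-complemented in its bidual and has the $1$-SCP (Theorem~\ref{t:main}). So the answer depends neither on $p$ nor on $\mu$. The projection may be chosen to commute with multiplications by characteristic functions (Lemma~\ref{l:local}).
\item For separable and for weakly compactly generated $X$ the second requirement is automatic (Corollary~\ref{c:separable}).
\item For a constrained $X$ the $1$-SCP is also equivalent to the existence of a norm-one projection of $\cabv(\mu,X)$ onto $L^1(\mu,X)$, and it is implied by the Radon-Nikod\'ym property (Corollary~\ref{c:cabv}).
\item If $X$ is the dual of a real space not containing $\ell^1$, then either $X$ has the Radon-Nikod\'ym property and there is a norm-one projection, or there is no bounded projection at all (Theorem~\ref{t:rosenthal}). The latter happens for $JT^*$, which does not contain $c_0$ (Corollary~\ref{c:JT}).
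\end{itemize}

\end{document}
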